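\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mrm}{\mathrm}
\newcommand{\QC}{\mrm{QC}}
\newcommand{\HH}{\mrm{HH}}
\newcommand{\sHH}{\underline{\mrm{HH}}_\bullet}
\newcommand{\cO}{\mathcal O}
\newcommand{\sE}{\mathscr E}
\newcommand{\LX}{\mathscr LX}
\newcommand{\Lc}{\mrm L_{X/k}}
\newcommand{\id}{\mrm{id}}
\newcommand{\Def}{\mrm{Def}}
\newcommand{\CatDef}{\mrm{CatDef}}
\newcommand{\CAlg}{\mrm{CAlg}^{\mrm{an}}}
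\newcommand{\PrL}{\mrm{Pr}^{\mrm L}}
\newcommand{\FunL}{\mrm{Fun}^{\mrm L}}
\newcommand{\Fil}{\mrm{Fil}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Spec}{Spec}

\title{The commutative-to-noncommutative period map via monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Moore's theorem that, for a qcqs derived scheme $X$ over a field, the period map from deformations of $X$ to deformations of $\QC(X)$ is the dual HKR map on tangent fibres, together with the accompanying injectivity criteria. After looping twice, the period map becomes the operation of regarding an algebra map out of the Hochschild homology sheaf as a linear map. The proof uses neither Atiyah classes nor patching of quasicoherent sheaves along closed immersions.
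\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a field $k$, a complete Noetherian local ring $\Lambda$ whose residue field is $k$, and a derived $k$-scheme $X$. Any deformation $Y$ of $X$ over an Artinian animated $\Lambda$-algebra gives a deformation $\QC(Y)$ of the $k$-linear $\infty$-category $\QC(X)$. This defines the \emph{commutative-to-noncommutative period map}
\[\theta\colon \Def_{X,\Lambda}\longrightarrow \CatDef_{\QC(X),\Lambda}.\]
Its effect $\mrm T_\theta$ on tangent fibres compares first-order deformations and obstruction classes on the two sides.

In characteristic $0$, forms of this comparison occur in work of Anel--To\"en \cite{AT} and Katzarkov--Kontsevich--Pantev \cite{KKP}. Moore \cite{Moore} computed $\mrm T_\theta$ for every qcqs derived scheme in every characteristic, and applied the result to the derived invariance of liftability. That computation passes to the loop spaces of the two functors, and so has to classify infinitesimal autoequivalences of $\QC(X)$. In this paper we pass to \emph{double} loop spaces, where the computation reduces to the definition of the base change map.

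\subsection{Statement of results}
For $X$ qcqs, let $\sHH\in\QC(X)$ be the Hochschild homology sheaf, so that $\HH^\bullet(X/k)\simeq\map(\sHH,\cO_X)$. The formula $a_0\otimes a_1\mapsto a_0\,\mrm da_1$ defines the \emph{HKR map} $c_1\colon\sHH\to\Lc[1]$. Applying $\map(-,\cO_X)$ gives the \emph{dual HKR map}
\[\mrm{HKR}^\vee\colon \mrm R\Gamma(X,\mathbf T_{X/k})[-1]\longrightarrow\HH^\bullet(X/k).\]
The sheaf $\sHH$ carries the HKR filtration, with graded pieces $\Lambda^i\Lc[i]$. As in \cite{AV}, the \emph{strong HKR theorem} for $X$ is the assertion that this filtration splits. The \emph{HKR spectral sequence} is that of the filtration, indexed as
\[\mrm E_2^{i,j}=\mrm H^j(X,\Lambda^i\Lc)\Longrightarrow\HH_{i-j}(X/k),\qquad d_r\colon \mrm E_r^{i,j}\to\mrm E_r^{i+r-1,j+r}.\]
We prove the following, which is \cite[Theorem A]{Moore}.

\begin{mainthm}[Moore]\label{thm-A}
Let $X$ be a qcqs derived scheme over $k$.
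\begin{enumerate}
\item The map $\mrm T_\theta\colon \mrm R\Gamma(X,\mathbf T_{X/k})[1]\to\HH^\bullet(X/k)[2]$ is equivalent, as a map of $k$-modules, to $\mrm{HKR}^\vee[2]$.
\item The map $\pi_i\mrm T_\theta$ is injective in each of the following cases:
\begin{enumerate}
\item $\mrm{char}(k)=0$ and $i$ is arbitrary; or $\mrm{char}(k)=p>0$, $X$ is $n$-truncated and $i\ge n+2-p$;
\item $X$ satisfies the strong HKR theorem and $i$ is arbitrary.
\end{enumerate}
\item For a weak Calabi--Yau variety $X$ of dimension $d$, the map $\pi_i\mrm T_\theta$ is injective if and only if $d_r$ vanishes on $\mrm E_r^{1,d+i-1}$ for every $r\ge2$.
\end{enumerate}
\end{mainthm}

\subsection{Relation to other work}
The main content of Theorem \ref{thm-A} is part (1), and this is where our proof differs from Moore's. The argument of \cite[\S\S2--4]{Moore} shows that compactly generated deformations of $\QC(X)$ form a $1$-proximate formal moduli problem. It then computes the loop space of that functor by patching perfect complexes along closed immersions. This produces a derived Atiyah transformation, which is compared with the one defined by principal parts. The latter is compared with the HKR map by extending a theorem of C\u ald\u araru \cite[Proposition 4.4]{Cal}. Kurama's recent generalisation to twisted derived categories \cite{Kurama} also proceeds through Atiyah transformations, and reports that unpublished work of Kurama--Perry uses the same technique as Moore.

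None of these steps occurs below. We retain from \cite{Moore} the general results needed to make sense of the statement, which are recalled in \S\ref{defs}, and the idea of allowing arbitrary quasicoherent coefficients so that the Yoneda lemma applies. Parts (2) and (3) are short deductions from (1), for which we follow \cite[Proposition 4.6]{Moore}.

The ingredients of our argument have well-known sources. Looping twice is how Lurie computes the tangent fibre of $\CatDef$ in \cite[\S5.3]{DAGX}. Ben-Zvi--Nadler \cite{BN}, building on Kapranov \cite{Kap} and Markarian \cite{Mar}, describe $\mathbf T_{X/k}[-1]$ as the Lie algebra of the derived loop space, and Hochschild cochains as distributions on it. Kondyrev--Prikhodko \cite[\S1.3]{KP} and Mundinger \cite[\S A.3]{Mun} differentiate the action of the loop space on quasicoherent sheaves in order to define Atiyah classes. Our contribution is the observation that $\Omega^2\theta$ is given by this action, and that Theorem \ref{thm-A}\,(1) can be read off from it directly.

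\subsection{Outline of proof}
Let $B$ be a quasicoherent animated $\cO_X$-algebra, with relative spectrum $f\colon X_B\to X$. A loop $\gamma$ at $f$ in $\Map_k(X_B,X)$ induces an automorphism $\gamma^*$ of the functor $f^*$, its \emph{monodromy}. Loops at $f$ are the same as algebra maps $\sHH\to B$, and endomorphisms of $f^*$ are the same as linear maps $\sHH\to B$. By checking the universal loop, we show that monodromy is the forgetful map from the former to the latter.

Now take $B=\cO_X\oplus\sE$ with $\sE=\cO_X\otimes_kV$. Then $\Omega^2\theta(k\oplus V)$ is the monodromy of loops trivialised along $X$, so it is the map
\[\{\text{augmented algebra maps }\sHH\to\cO_X\oplus\sE\}\longrightarrow\{\text{linear maps }\sHH\to\sE\}.\]
The universal element of the source has $\sE=\Lc[1]$. In degree one of the Hochschild complex it is $a_0\otimes a_1\mapsto a_0(a_1+\mrm da_1)$, whose second component is the HKR map.

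\subsection{Organisation}
Section \ref{defs} collects definitions and standard facts. Section \ref{loops} contains the two computations just described. In Section \ref{period} we apply them to $\theta$ and deduce the injectivity statements.

\subsection{Notation and conventions}
All functors and fibre products are derived, and $X\times X$ is formed over $k$. We index homologically, with $\mrm H^i=\pi_{-i}$. We write $\Map$ for mapping spaces and $\map$ for mapping $k$-modules; between sheaves, these are taken in $\QC$ unless we indicate otherwise. Thus $\mrm R\Gamma(X,\mathbf T_{X/k})=\map(\Lc,\cO_X)$. The loop space of a space $S$ at $s$ is $\Omega_sS$.

We write $\PrL_A$ for presentable $A$-linear $\infty$-categories and $\FunL_A$ for colimit-preserving $A$-linear functors. The spaces $\Aut(F)\subset\End(F)$ attached to such a functor consist of linear transformations. A derived scheme is \emph{$n$-truncated} if its structure sheaf is. A \emph{weak Calabi--Yau variety} is a smooth, proper, equidimensional $k$-scheme with $\omega_X\cong\cO_X$.

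\section{Deformations and Hochschild (co)homology}\label{defs}

From now on, $X$ is a qcqs derived $k$-scheme. Nothing in this section is new.

\subsection{Formal moduli problems and tangent fibres}
Let $F$ be a space-valued functor on Artinian local animated $\Lambda$-algebras with residue field $k$, such that $F(k)$ is contractible. For maps $A_0\to A_{01}\leftarrow A_1$ which are surjective on $\pi_0$, consider the comparison map
\[F(A_0\times_{A_{01}}A_1)\longrightarrow F(A_0)\times_{F(A_{01})}F(A_1).\]
One calls $F$ a \emph{formal moduli problem} if these maps are equivalences, and \emph{$2$-proximate} if they are $0$-truncated.

The \emph{tangent fibre} of a formal moduli problem $F$ is the $k$-module $\mrm T_F$ with $F(k\oplus V)\simeq\Omega^\infty(\mrm T_F\otimes_kV)$, naturally in the connective perfect $k$-module $V$. The assignment $T\mapsto\Omega^\infty(T\otimes_k-)$ is fully faithful, so this formula also determines maps between tangent fibres. A general $F$ has a universal map $F\to F^\wedge$ to a formal moduli problem, and one sets $\mrm T_F=\mrm T_{F^\wedge}$.

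If $F$ is $2$-proximate, then $F\to F^\wedge$ is $0$-truncated. This is \cite[Theorem 5.1.9]{DAGX}, applied to the deformation theory over $\Lambda$ constructed in \cite[\S6]{BM}. A $0$-truncated map is an equivalence on double loop spaces. Hence, with base point coming from $k\to k\oplus V$, we have
\begin{equation}\label{tangent}
\Omega^2F(k\oplus V)\simeq\Omega^\infty(\mrm T_F[-2]\otimes_kV),
\end{equation}
naturally in $V$ and in the $2$-proximate functor $F$.

\subsection{Deforming schemes and linear \texorpdfstring{$\infty$}{infinity}-categories}
The two deformation functors are the following fibres of base change maps:
\begin{align*}
\Def_{X,\Lambda}(A)&=(\mrm{DSch}_A^{\mrm{op}})^\simeq\times_{(\mrm{DSch}_k^{\mrm{op}})^\simeq}\{X\},\\
\CatDef_{\QC(X),\Lambda}(A)&=(\PrL_A)^\simeq\times_{(\PrL_k)^\simeq}\{\QC(X)\}.
\end{align*}
Here $(-)^\simeq$ denotes the maximal $\infty$-groupoid, and the opposites serve to make $\QC$ covariant. These spaces do not depend on the $\Lambda$-algebra structure of $A$, so we drop $\Lambda$ from the notation. The functor $\Def_X$ is a formal moduli problem \cite[Corollary 3.32]{BT}. We recall the argument for the next lemma, as Lurie states it for $\Lambda=k$ \cite[Proposition 16.6.2.1]{SAG}.

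\begin{lemma}[Lurie]\label{2prox}
The functor $\CatDef_{\QC(X)}$ is $2$-proximate.
\end{lemma}

\begin{proof}
Let $A=A_0\times_{A_{01}}A_1$ be as above; this is also a pullback of $A$-modules. For $G,G'\in\FunL_A(\mathscr D,\mathscr D')$ and an $A$-algebra $A'$, adjunction gives $\Map(G_{A'},G'_{A'})\simeq\Map(G,A'\otimes_AG')$. The right side preserves pullbacks in the $A$-module $A'$. Therefore $\FunL_A(\mathscr D,\mathscr D')$ maps fully faithfully to the fibre product of the corresponding functor categories over $A_0$, $A_{01}$ and $A_1$. It follows that the comparison map for $(\PrL_{(-)})^\simeq$ is an inclusion of components on every path space, that is, $0$-truncated. Now take fibres over $\QC(X)$.
\end{proof}

\begin{remark}
As $\CatDef_{\QC(X)}$ takes values in large spaces, we form its completion in a larger universe. One may instead restrict to compactly generated deformations. These form a union of components containing the trivial deformation, so by \eqref{tangent} the tangent fibre is the same.
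\end{remark}

\subsection{Integral transforms}
For a qcqs morphism $g$ of derived $k$-schemes, $g_*$ preserves colimits and satisfies base change and the projection formula \cite[\S3.4.2]{SAG}. In particular, the adjunction $g^*\dashv g_*$ is $k$-linear. We also use the Fourier--Mukai equivalence
\[\Phi\colon\QC(X\times X)\xrightarrow{\ \simeq\ }\FunL_k(\QC(X),\QC(X)),\qquad \Phi(\mathscr K)=p_{2*}(p_1^*(-)\otimes\mathscr K);\]
see \cite[Theorem 8.9]{Toen}, \cite[Corollary 4.10]{BFN} and, in the present generality, \cite[\S9.4 and Proposition 9.6.1.1]{SAG}.

For a qcqs morphism $(a,b)\colon T\to X\times X$ and $\mathscr N\in\QC(T)$, the projection formula reads
\begin{equation}\label{span}
\Phi\big((a,b)_*\mathscr N\big)\simeq b_*(a^*(-)\otimes\mathscr N).
\end{equation}
This equivalence is natural in $\mathscr N$ and in the point $(a,b)$ of $\Map_k(T,X\times X)$, and is compatible with pushforward along qcqs maps $T'\to T$. For the diagonal $\Delta$ it gives $\Phi(\Delta_*\mathscr N)\simeq(-)\otimes\mathscr N$.

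\subsection{The loop space and Hochschild (co)homology}
Let $\LX$ be the derived scheme of maps $S^1\to X$. Write $q\colon\LX\to X$ for evaluation at the base point and $\lambda\colon q\simeq q$ for the tautological loop. For any $f\colon T\to X$, pulling back $\lambda$ gives an equivalence
\begin{equation}\label{universal-loop}
\Map_X(T,\LX)\simeq\Omega_f\Map_k(T,X).
\end{equation}
Equivalently, the following square is cartesian, when filled by the homotopy $(\lambda,\id)\colon(q,q)\simeq(q,q)$:
\[\begin{tikzcd}
\LX\arrow[r,"q"]\arrow[d,"q"']&X\arrow[d,"\Delta"]\\
X\arrow[r,"\Delta"']&X\times X.
\end{tikzcd}\]
The preimage under $q$ of an affine open $\Spec R$ is $\Spec(S^1\otimes R)$, where the tensor is taken in animated $k$-algebras. So $q$ is affine, and $\LX$ is the relative spectrum of the \emph{Hochschild homology sheaf} $\sHH=q_*\cO_{\LX}$. The constant loop gives an augmentation $\sHH\to\cO_X$.

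The base change map $\beta\colon\Delta^*\Delta_*\cO_X\to\sHH$ of this square is an equivalence. By definition, it is adjoint to the composite
\begin{equation}\label{base-change}
\Delta_*\cO_X\xrightarrow{\ \mrm{unit}\ }(q,q)_*\cO_{\LX}\xrightarrow{\ (\lambda,\id)\ }(q,q)_*\cO_{\LX}=\Delta_*\sHH.
\end{equation}
Precomposition with $\beta$, adjunction and $\Phi$ give equivalences, natural in $\mathscr N\in\QC(X)$,
\begin{equation}\label{cochains}
\Map(\sHH,\mathscr N)\simeq\Map(\Delta_*\cO_X,\Delta_*\mathscr N)\simeq\Map(\id,(-)\otimes\mathscr N).
\end{equation}
The same holds for mapping $k$-modules. For $\mathscr N=\cO_X$, this is the usual identification of $\map(\sHH,\cO_X)$ with $\HH^\bullet(X/k)=\map(\id,\id)$.

\begin{construction}\label{hkr}
Let $R$ be a polynomial $k$-algebra. The simplicial circle $\Delta^1/\partial\Delta^1$ presents $S^1\otimes R$ as the Hochschild complex $R^{\otimes(\bullet+1)}$. There are natural $R$-linear chain maps
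\[c_i\colon R^{\otimes(\bullet+1)}\longrightarrow\Omega^i_{R/k}[i],\qquad a_0\otimes\dots\otimes a_i\longmapsto a_0\,\mrm da_1\wedge\dots\wedge\mrm da_i.\]
Antisymmetrisation is an isomorphism $\Omega^i_{R/k}\cong\pi_i(S^1\otimes R)$, under which $\pi_i(c_i)$ is multiplication by $i!$ \cite[\S1.3 and Theorem 3.2.2]{Loday}.

Extend to all animated $k$-algebras by sifted colimits, and then glue over the affine opens of $X$. This turns the $c_i$ into maps $c_i\colon\sHH\to\Lambda^i\Lc[i]$, and the filtration $\tau_{\ge\star}(S^1\otimes R)$ into the HKR filtration $\Fil^\star$ on $\sHH$.
\end{construction}

\begin{remark}\label{projection}
The unit gives a decomposition $\sHH\simeq\cO_X\oplus\Fil^1$. The map $c_1$ is zero on the first summand, and is the projection $\Fil^1\to\mrm{gr}^1\simeq\Lc[1]$ on the second. Indeed, for polynomial $R$ the chain map $c_1$ vanishes in degree $0$, and its restriction to $\tau_{\ge1}$ factors uniquely through $\pi_1[1]$.
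\end{remark}

\section{Loops and monodromy}\label{loops}

\begin{notation}
Let $\CAlg_X$ be the $\infty$-category of quasicoherent animated $\cO_X$-algebras. For $B\in\CAlg_X$, write $f\colon X_B\to X$ for its relative spectrum. For $\sE\in\QC(X)_{\ge0}$, write $X^{\sE}$ for the relative spectrum of the trivial square-zero extension $\cO_X\oplus\sE$.
\end{notation}

\subsection{The monodromy transformation}
Taking pullbacks defines a functor $\Map_k(X_B,X)\to\FunL_k(\QC(X),\QC(X_B))$. On endomorphisms of the object $f$, it gives the \emph{monodromy transformation}
\[\mu_B\colon\Omega_f\Map_k(X_B,X)\longrightarrow\End(f^*),\qquad\gamma\longmapsto\gamma^*,\]
which is natural in $B\in\CAlg_X$.

By \eqref{universal-loop}, the source of $\mu_B$ is $\Map_{\CAlg_X}(\sHH,B)$. As for the target, $\QC(X_B)$ is the $\infty$-category of $B$-modules in $\QC(X)$, and $f^*$ is the free module functor. So adjunction and \eqref{cochains} give equivalences, natural in $B$,
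\begin{equation}\label{end}
\End(f^*)\simeq\Map(\id,f_*f^*)\simeq\Map(\id,(-)\otimes B)\simeq\Map_{\QC(X)}(\sHH,B).
\end{equation}

\begin{proposition}\label{monodromy}
Under these identifications, $\mu_B$ is the forgetful map
\[\Map_{\CAlg_X}(\sHH,B)\longrightarrow\Map_{\QC(X)}(\sHH,B),\]
naturally in $B\in\CAlg_X$.
\end{proposition}

\begin{proof}
By the Yoneda lemma, it suffices to compare the two transformations on the identity of $B=\sHH$, which corresponds to the loop $\lambda$ at $q$. So we must show that \eqref{end}, read from right to left, carries $\id_{\sHH}$ to $\lambda^*\in\End(q^*)$.

The first equivalence of \eqref{cochains} carries $\id_{\sHH}$ to the adjoint of $\beta$, which is \eqref{base-change}. Now apply $\Phi$. By \eqref{span} we have $\Phi((a,b)_*\cO_{\LX})\simeq b_*a^*$, naturally in $(a,b)$. Hence the loop $(\lambda,\id)$ at $(q,q)$ acts on $q_*q^*$ by $q_*\lambda^*$, and \eqref{base-change} becomes
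\[\id\xrightarrow{\ \mrm{unit}\ }q_*q^*\xrightarrow{\ q_*\lambda^*\ }q_*q^*.\]
This is the transformation adjoint to $\lambda^*\colon q^*\to q^*$.
\end{proof}

\subsection{Infinitesimal loops and the HKR map}
For $\sE\in\QC(X)_{\ge0}$, the universal property of the cotangent complex says that
\begin{equation}\label{cotangent}
\Map(\Lc,\sE)\simeq\fib_{\id}\big(\Map_k(X^{\sE},X)\to\Map_k(X,X)\big),
\end{equation}
with $0$ corresponding to the projection $f$. Taking loops and using \eqref{universal-loop}, we obtain
\begin{equation}\label{inf-loops}
\begin{aligned}
\Map(\Lc[1],\sE)&\simeq\fib\big(\Omega_f\Map_k(X^{\sE},X)\to\Omega_{\id}\Map_k(X,X)\big)\\
&\simeq\Map^{\mrm{aug}}(\sHH,\cO_X\oplus\sE),
\end{aligned}
\end{equation}
where $\Map^{\mrm{aug}}$ denotes maps of algebras augmented over $\cO_X$.

\begin{lemma}\label{linearise}
Under \eqref{inf-loops}, the map
\[\Map^{\mrm{aug}}(\sHH,\cO_X\oplus\sE)\longrightarrow\Map(\sHH,\sE)\]
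which takes the $\sE$-component of an algebra map is precomposition with $c_1$, naturally in $\sE\in\QC(X)_{\ge0}$.
\end{lemma}

\begin{proof}
By the Yoneda lemma, it is precomposition with some $\delta\colon\sHH\to\Lc[1]$. To compute $\delta$, we replace $S^1$ by an arbitrary pointed space $K$. For an animated $k$-algebra $R$ and a connective $R$-module $M$, we have
\[\Map_R^{\mrm{aug}}(K\otimes R,R\oplus M)\simeq\Map_*\big(K,\Map_R(\mrm L_{R/k},M)\big)\simeq\Map_R(K\wedge\mrm L_{R/k},M).\]
So there is a universal augmented algebra map $K\otimes R\to R\oplus(K\wedge\mrm L_{R/k})$. Its second component is an $R$-linear map
\[\delta_{K,R}\colon K\otimes R\longrightarrow K\wedge\mrm L_{R/k}.\]
This map is natural in $K$ and $R$, and its source and target preserve sifted colimits in each variable. For $K=S^1$, the equivalences above are \eqref{inf-loops} for $\Spec R$, so $\delta$ is glued from the maps $\delta_{S^1,R}$. It therefore suffices to identify $\delta_{S^1,R}$ with $c_1$, naturally in the polynomial algebra $R$.

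Let $R$ be polynomial. If $K$ is a finite pointed set, then the source and target of $\delta_{K,R}$ are discrete. For $K=\{0,1\}$, pointed at $0$, the universal algebra map is
\[R\otimes_kR\longrightarrow R\oplus\Omega^1_{R/k},\qquad a_0\otimes a_1\longmapsto a_0(a_1+\mrm da_1).\]
Now let $K$ run through the finite pointed sets $S^1_m$ of $m$-simplices of $\Delta^1/\partial\Delta^1$. We find that $\delta_{S^1,R}$ is the realisation of a map of ordinary simplicial $R$-modules
\[R^{\otimes(\bullet+1)}\longrightarrow S^1_\bullet\wedge\Omega^1_{R/k},\]
which in degree $1$ is $a_0\otimes a_1\mapsto a_0\,\mrm da_1$. The normalised complex of the target is $\Omega^1_{R/k}$ placed in degree $1$. So the associated chain map is equal to $c_1$.
\end{proof}

\section{The period map}\label{period}

\subsection{Construction}
For a derived $A$-scheme $Y$ and a map $A\to A'$ of animated rings, the canonical functor $A'\otimes_A\QC(Y)\to\QC(Y_{A'})$ is an equivalence, since both sides are the $\infty$-category of $A'$-modules in $\QC(Y)$. Thus $\QC$ defines maps $(\mrm{DSch}_A^{\mrm{op}})^\simeq\to(\PrL_A)^\simeq$, naturally in $A$. The period map $\theta$ is the induced map between the fibres over $X$ and $\QC(X)$.

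\subsection{The map on tangent fibres}

\begin{proposition}\label{identification}
The map $\mrm T_\theta[-2]$ is equivalent to
\[\mrm{HKR}^\vee\colon\map(\Lc[1],\cO_X)\longrightarrow\map(\sHH,\cO_X).\]
\end{proposition}

\begin{proof}
Let $V$ be a connective perfect $k$-module. Put $A=k\oplus V$ and $\sE=\cO_X\otimes_kV$. The trivial deformation of $X$ over $A$ is $X^{\sE}$, with projection $f\colon X^{\sE}\to X$. All identifications below are natural in $V$.

A double loop at an object of an $\infty$-category is a loop at its identity morphism. The universal properties of base change give equivalences
\begin{align*}
\Map_A(X^{\sE},X^{\sE})&\simeq\Map_k(X^{\sE},X),&\phi&\mapsto f\phi,\\
\FunL_A(\QC(X^{\sE}),\QC(X^{\sE}))&\simeq\FunL_k(\QC(X),\QC(X^{\sE})),&G&\mapsto Gf^*,
\end{align*}
which are compatible because $\QC$ is a functor. Consequently
\begin{align*}
\Omega^2\Def_X(A)&\simeq\fib\big(\Omega_f\Map_k(X^{\sE},X)\to\Omega_{\id}\Map_k(X,X)\big),\\
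\Omega^2\CatDef_{\QC(X)}(A)&\simeq\fib\big(\Aut(f^*)\to\Aut(\id_{\QC(X)})\big),
\end{align*}
and $\Omega^2\theta(A)$ is induced by $\gamma\mapsto\gamma^*$.

The second fibre, taken over the identity, is unchanged if we replace $\Aut$ by $\End$. Indeed, restriction $\QC(X^{\sE})\to\QC(X)$ is conservative, since any $\mathscr N\in\QC(X^{\sE})$ is an extension of $k\otimes_A\mathscr N$ by $V\otimes_k(k\otimes_A\mathscr N)$.

Hence $\Omega^2\theta(A)$ is obtained from the monodromy transformation $\mu$ by taking fibres along $\cO_X\oplus\sE\to\cO_X$. By Proposition \ref{monodromy}, it is the forgetful map from $\Map^{\mrm{aug}}(\sHH,\cO_X\oplus\sE)$ to the fibre of
\[\Map(\sHH,\cO_X\oplus\sE)\longrightarrow\Map(\sHH,\cO_X)\]
over the augmentation. Taking $\sE$-components identifies this fibre with $\Map(\sHH,\sE)$. By Lemma \ref{linearise}, $\Omega^2\theta(A)$ is therefore precomposition with $c_1$:
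\[\Map(\Lc[1],\cO_X\otimes_kV)\longrightarrow\Map(\sHH,\cO_X\otimes_kV).\]
As $V$ is perfect, this map is $\Omega^\infty(\mrm{HKR}^\vee\otimes_kV)$. We conclude by \eqref{tangent}, which applies by Lemma \ref{2prox}.
\end{proof}

\begin{remark}
The two tangent fibres have been identified in the standard ways. For $\Def_X$, we used the description \eqref{cotangent} of infinitesimal automorphisms as derivations. For $\CatDef_{\QC(X)}$, a Hochschild cochain $x$ with coefficients in $V$ corresponds to the automorphism $1+x$ of the identity functor, as in \cite[\S5.3]{DAGX}. Other orientation conventions for loops change these identifications only by signs.
\end{remark}

\subsection{Injectivity estimates}
The remaining assertions concern only the HKR map. The partial splitting used for (2a) goes back to \cite{Yek} and \cite{AV}.

\begin{proof}[Proof of Theorem \ref{thm-A}]
Part (1) is Proposition \ref{identification}. In particular, $\pi_i\mrm T_\theta=\pi_{i-2}\mrm{HKR}^\vee$.

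(2a) Put $p=\infty$ if $\mrm{char}(k)=0$, and consider the fibre sequence
\[\mathscr K\longrightarrow\sHH\xrightarrow{\ (c_m)\ }\mathscr P=\bigoplus_{0\le m<p}\Lambda^m\Lc[m].\]
We claim that $\mathscr K$ is $p$-connective, which means zero if $p=\infty$. For a polynomial algebra, $(c_m)$ is an isomorphism on $\pi_j$ for $j<p$ because $j!$ is invertible, and $\pi_j\mathscr P=0$ for $j\ge p$. This proves the claim in that case. The general case follows, as connectivity is preserved by sifted colimits and is local on $X$.

Since $c_1$ is a component of $(c_m)$, the map $\mrm{HKR}^\vee$ is the restriction of
\[\rho\colon\map(\mathscr P,\cO_X)\longrightarrow\map(\sHH,\cO_X)\]
to a direct summand. The fibre of $\rho$ is $\map(\mathscr K[1],\cO_X)$. In characteristic $0$ it vanishes, so $\rho$ is an equivalence. If $p<\infty$ and $X$ is $n$-truncated, then its $j$th homotopy group $\pi_0\Map(\mathscr K[j+1],\cO_X)$ vanishes when $p+j+1>n$. Thus $\pi_j\rho$ is injective for $j\ge n-p$. Take $j=i-2$.

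(2b) A splitting of the HKR filtration provides a section of $\Fil^1\to\mrm{gr}^1$. By Remark \ref{projection}, this gives a section of $c_1$, so $\mrm{HKR}^\vee$ admits a retraction.

(3) Here $\sHH$ is perfect and the HKR filtration is finite. Put $j=d+i-1$ and fix a trivialisation of $\omega_X$. For perfect $\mathscr F$, Serre duality naturally identifies the dual of $\mrm{Ext}^{2-i}(\mathscr F,\cO_X)$ with $\mrm H^{j-1}(X,\mathscr F)$. So $\pi_i\mrm T_\theta$ is injective if and only if
\[c_1\colon\mrm H^{j-1}(X,\sHH)\longrightarrow\mrm H^{j-1}(X,\Omega^1_{X/k}[1])=\mrm E_2^{1,j}\]
is surjective. By Remark \ref{projection}, this map has the same image as
\[\mrm H^{j-1}(X,\Fil^1)\longrightarrow\mrm H^{j-1}(X,\mrm{gr}^1).\]
In the spectral sequence of a finite filtration, that image is the subgroup of permanent cycles. It is all of $\mrm E_2^{1,j}$ exactly when $d_r$ vanishes on $\mrm E_r^{1,j}$ for every $r\ge2$.
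\end{proof}

\end{document}
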